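\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{\bf\Large A short proof of Gao's theorem on cliques in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gao's theorem that, for fixed $k\ge 3$, the maximal complete subgraphs of an $n$-vertex $k$-uniform hypergraph have only $n-\omega(1)$ distinct sizes. The proof is one elementary induction, carried out for several hypergraphs at once.
\end{abstract}

\section{Introduction}
Let $\cH$ be a $k$-uniform hypergraph. A set of vertices is \emph{complete} if all of its $k$-element subsets are edges of $\cH$, and a \emph{clique} is a complete set that is maximal under inclusion. Write $g(n,k)$ for the maximum, over all such $\cH$ with $n$ vertices, of the number of different clique sizes.

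The graph case goes back to Moon and Moser \cite{MM}. Their upper bound, together with constructions of Erd\H{o}s \cite{Erdos} and then Spencer \cite{Spencer}, gives
\[
g(n,2)=n-\log n+O(1),
\]
where logarithms have base $2$. For $k=3$, Erd\H{o}s obtained $n-\log_* n$ sizes, where $\log_*$ is the iterated logarithm, and he asked whether $n-O(1)$ sizes are possible (see \cite{Bloom,Gao}). Gao \cite{Gao} showed that they are not, in any uniformity.

\begin{theorem}[Gao]\label{thm:main}
Fix integers $k\ge 3$ and $C\ge 0$. If $n$ is sufficiently large in terms of $k$ and $C$, then $g(n,k)\le n-C$.
\end{theorem}

Gao inserts the cliques one at a time into an ordered tree, bounds its depth and degrees by analysing the cliques along its paths, and then bounds the order of all such trees by a contraction argument. Yang, Yu and Zhang \cite{YYZ} refined the analysis of this tree and determined the order of $n-g(n,k)$ for every fixed $k\ge3$.

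In this note we prove Theorem~\ref{thm:main} without a tree and without ordering the cliques. The idea is to prove a statement about the sizes that occur in \emph{several unrelated} hypergraphs. One hypergraph can then be traded for boundedly many with smaller edges, and each missing size can be supplied by one extra hypergraph. The trade itself (Fact~\ref{fact:split}) is a familiar step in iterative compression algorithms for hitting sets; see \cite{FGKLS,CCGK}. It also corresponds to the branching at the root of Gao's tree, where cliques are sorted by their intersection with the complement of a largest clique.

\section{Proof of Theorem~\ref{thm:main}}
We regard a hypergraph as a finite family of finite sets, its edges. It has \emph{rank at most $k$} if no edge has more than $k$ vertices. A \emph{transversal} is a set that meets every edge, and it is \emph{minimal} if none of its proper subsets is a transversal. We allow the empty edge; a hypergraph containing it has no transversal.

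\begin{definition}
A hypergraph \emph{realizes} the integer $s$ if it has a minimal transversal of size $s$.
\end{definition}

For example, the hypergraph $\cS_s$ consisting of $s$ distinct singleton edges realizes $s$. The following observation will let us lower the rank.

\begin{fact}\label{fact:split}
Let $\cG$ be a hypergraph and $U$ a finite set. For $A\subseteq U$, put
\[
\cG_A=\bigl\{\{a\}: a\in A\bigr\}\cup\bigl\{e\setminus U: e\in\cG,\ e\cap A=\emptyset\bigr\}.
\]
Then every minimal transversal $T$ of $\cG$ is a minimal transversal of $\cG_{T\cap U}$.
\end{fact}
\begin{proof}
Let $A=T\cap U$. The set $T$ contains $A$, and an edge of $\cG$ that misses $A$ must meet $T$ outside $U$. So $T$ is a transversal of $\cG_A$. Every edge of $\cG$ contains an edge of $\cG_A$, so every transversal of $\cG_A$ is a transversal of $\cG$. Hence $T$ is minimal for $\cG_A$ too.
\end{proof}

The key lemma says that a bounded number of hypergraphs of bounded rank cannot, between them, realize a long initial interval.

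\begin{lemma}\label{lem:key}
For all integers $k\ge1$ and $q\ge0$ there is an integer $N(k,q)$ with the following property. Given at most $q$ hypergraphs of rank at most $k$, some integer in $\{0,1,\dots,N(k,q)\}$ is realized by none of them.
\end{lemma}
\begin{proof}
We use induction on $k$ and, for fixed $k$, on $q$. We can take $N(k,0)=0$. We can also take $N(1,q)=q$, since a hypergraph of rank at most $1$ has at most one minimal transversal, the union of its edges. For $k\ge2$ and $q\ge1$, put
\[
M=N(k,q-1)\qquad\text{and}\qquad N(k,q)=\max\bigl\{M,\ N(k-1,\,q2^{M})\bigr\}.
\]

Suppose first that one of the given hypergraphs has no transversal of size at most $M$. It then realizes nothing in $\{0,\dots,M\}$. There are at most $q-1$ others, so by induction some integer in this range is realized by none of them either.

Otherwise each given hypergraph $\cG$ has a transversal $U$, depending on $\cG$, with $|U|\le M$. Replace $\cG$ by the hypergraphs $\cG_A$ with $A\subseteq U$. These have rank at most $k-1$, because every edge of $\cG$ meets $U$ and $k\ge2$. We now have at most $q2^M$ hypergraphs, so by induction some integer in $\{0,\dots,N(k-1,q2^M)\}$ is realized by none of them. By Fact~\ref{fact:split}, none of the original hypergraphs realizes it.
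\end{proof}

The theorem follows by taking complements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a $k$-uniform hypergraph $\cH$ on an $n$-element set $V$ has more than $n-C$ clique sizes. Let $\cG$ consist of the $k$-element subsets of $V$ that are not edges of $\cH$. A set $X\subseteq V$ is complete in $\cH$ exactly when $V\setminus X$ is a transversal of $\cG$, so the cliques of $\cH$ are the complements of the minimal transversals of $\cG$. Thus at most $C$ integers $s\in\{0,\dots,n\}$ are not realized by $\cG$. Taking $\cG$ together with $\cS_s$ for each such $s$, we get at most $C+1$ hypergraphs of rank at most $k$ that between them realize all of $0,\dots,n$. Lemma~\ref{lem:key} gives $n<N(k,C+1)$.
\end{proof}

\section{Concluding remarks}
Let $f(n,k)=n-g(n,k)$. Theorem~\ref{thm:main} says that $f(n,k)\to\infty$, but the threshold $N(k,C+1)$ obtained above gives a poor rate. For $k=3$, Gao \cite{Gao} proved a lower bound of order $\log\log_* n$, and the true order is $\log_* n$ (see \cite{YYZ}). Although it is not needed for Theorem~\ref{thm:main}, we show that Fact~\ref{fact:split} and Lemma~\ref{lem:key} also give a quick proof of a lower bound of this order. The idea of working in stages, within each of which the rank drops to $k-2$, is taken from \cite{YYZ}. Below, $N$ is the function defined in the proof of Lemma~\ref{lem:key}; it is nondecreasing in $q$.

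\begin{lemma}\label{lem:rate}
Let $k\ge3$, $C=f(n,k)+1$ and $\varphi(u)=u+N(k-2,\,2^u+C)$. Then $n<\varphi^{(C+1)}(C)$, where $\varphi^{(j)}$ denotes the $j$-th iterate of $\varphi$.
\end{lemma}
\begin{proof}
Take $\cH$ with $g(n,k)$ clique sizes and define $\cG$ as before. The set $D$ of integers in $\{0,\dots,n\}$ not realized by $\cG$ has exactly $C$ elements, so a smallest transversal $U_0$ of $\cG$ has size at most $C$. Starting from $I=U=U_0$, we maintain sets $I\subseteq U$ such that
\begin{equation}\label{eq:two}
\text{every edge of $\cG$ that misses $I$ has at least two vertices in $U$.}
\end{equation}

By \eqref{eq:two}, the hypergraphs $\cG_A$ with $I\subseteq A\subseteq U$ have rank at most $k-2$. Apply Lemma~\ref{lem:key} to them and to the $\cS_d$ with $d\in D$. We obtain an integer $s\notin D$ with $0\le s\le N(k-2,2^{|U|}+C)$ that none of these $\cG_A$ realizes. If $s>n$, stop. Otherwise $\cG$ has a minimal transversal $T$ of size $s$, and $I\not\subseteq T$ by Fact~\ref{fact:split}. Replace $(I,U)$ by $(I\cap T,\,U\cup T)$ and repeat. This preserves \eqref{eq:two}, because an edge that meets $I\setminus T$ also contains a vertex of $T$.

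Each replacement makes $I$ smaller and satisfies $|U\cup T|\le\varphi(|U|)$. So we stop after at most $C$ replacements, and at that point $n<s\le\varphi(|U|)\le\varphi^{(C+1)}(C)$.
\end{proof}

For $k=3$ we have $\varphi(u)=u+2^u+C$. If $n$ is large then $C\ge2$, and so $2\varphi(u)\le 2^{u+2}\le 2^{2u}$ for all integers $u\ge C$. Each application of $\varphi$ therefore raises $\log_*(2u)$ by at most $1$. Lemma~\ref{lem:rate} now gives $\log_* n\le C+1+\log_*(2C)$, and hence
\[
f(n,3)\ge(1-o(1))\log_* n .
\]

\end{document}
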